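\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\eps{\varepsilon}
\def\dF{\delta_{dF}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Approximating the Discrete Fr\'echet Distance\\ with Few Distance Evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The discrete Fr\'echet distance between two sequences of $n$ points is determined by $n^2$ pairwise distances. Recent constant-factor approximation algorithms use the triangle inequality to avoid looking at most of them. We ask how many distances must be evaluated when the points lie in an arbitrary metric space.

We settle this question for every approximation factor strictly between $3$ and $5$: the answer is $n^{3/2}$, up to a logarithmic factor. The lower bound needs no complexity hypothesis and holds for randomized algorithms. We also give a deterministic $O(1/\eps^2)$-approximation that evaluates only $O(n^{1+\eps})$ distances. In the known near-linear algorithm, the factor is doubly exponential in $1/\eps$. Our upper bounds concern distance evaluations and not total running time.
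\end{abstract}

\section{Introduction}

\paragraph{Problem statement.}
Let $A=(a_1,\ldots,a_m)$ and $B=(b_1,\ldots,b_n)$, with $m\le n$, be sequences of points in a metric space with distance $d$. A \emph{cell} is a pair $(i,j)$ of a \emph{row} $i$ and a \emph{column} $j$. A \emph{path} is a sequence of cells in which each step adds $(1,0)$, $(0,1)$ or $(1,1)$. Its \emph{cost} is the largest value of $d(a_i,b_j)$ over its cells. A \emph{traversal} is a path from $(1,1)$ to $(m,n)$, and the \emph{discrete Fr\'echet distance} $\dF(A,B)$ is the smallest cost of a traversal. As in most recent work, diagonal steps are allowed.

An algorithm learns about the input through \emph{queries}. A query names two input points, from the same sequence or from different ones, and returns their distance. An \emph{$\alpha$-approximation} returns a value between $\dF(A,B)$ and $\alpha\dF(A,B)$. An \emph{$\alpha$-decision procedure} receives $\delta>0$. It either \emph{accepts}, and returns a traversal of cost at most $\alpha\delta$, or \emph{rejects}, which it may do only if $\dF(A,B)>\delta$.

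\paragraph{Background.}
The dynamic program of Eiter and Mannila~\cite{EM94} examines all $mn$ cells. Agarwal, Ben Avraham, Kaplan and Sharir~\cite{ABKS} gave the first subquadratic algorithm in the plane. They noted that nothing subquadratic had been known even for approximation, and asked how far their bound could be lowered. The best exact bound now saves almost two logarithmic factors~\cite{CH26}. Under the Orthogonal Vectors hypothesis no polynomial saving is possible~\cite{Bri14}, even for approximation within a factor smaller than $3$~\cite{BOS19}.

Larger factors behave differently. Cheng, Huang and Zhang~\cite{CHZ25} obtained the factor $7+\eta$, for any $\eta>0$, in strongly subquadratic time, and Liu and Wang~\cite{LW26} lowered it to $5+\eta$. Van der Horst and Ophelders~\cite{HO26} reached $3+\eta$ in $\widetilde O(n^{5/3})$ time, with a decision procedure that works in any metric space. Katz~\cite{Katz26} obtained the factor $2^{O(1/\gamma)}$ in $\widetilde O(n^{3/2+\gamma})$ time. Huang, Wang and Zhang~\cite{HWZ26} achieved $O(n^{1+\eps})$ time in Euclidean space of fixed dimension, with the factor $\exp(\exp(O(\eps^{-1}\log(2/\eps))))$.

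These algorithms all rest on the triangle inequality, and it is natural to ask how much it can yield. The number of queries measures this without appeal to hypotheses, whose status can change, as the fate of 3SUM shows~\cite{AV26}. Queries are also the main expense when the points are complex objects, such as strings or vertices of a large network. Query complexity has been studied for property testing of the Fr\'echet distance~\cite{ABDRW25}. For approximation, we know of no published superlinear lower bound for any factor $\alpha\ge3$.

\paragraph{Our results.}
We prove that every randomized $\alpha$-approximation with $\alpha<5$ makes $\Omega(n^{3/2})$ queries (Theorem~\ref{th:lower}). This is tight: $O(n^{3/2})$ queries suffice for a $3$-decision procedure, and $O(n^{3/2}\log n)$ for any fixed factor above $3$. In particular, in general metric spaces the exponent $5/3$ of~\cite{HO26} cannot be pushed below $3/2$, and near-linear time requires a factor of at least $5$.

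We also give, for each integer $1\le k\le\log_2 n$, a deterministic $(2k^2+3)$-approximation with $n^{1+2/k}(\log n)^{O(k)}$ queries (Theorem~\ref{th:opt}). Thus $O(n^{1+\eps})$ queries give the factor $O(1/\eps^2)$, and $n^{1+o(1)}$ queries give the factor $O(\log n/\log\log n)$.

The limits of these results should be stated plainly. Our algorithms run in polynomial time, but they end with a search of the whole grid, which makes no queries and is not subquadratic. They therefore do not improve the running times quoted above. The lower bound does not apply to points given by coordinates in a fixed dimension.

\paragraph{A brief sketch of the techniques.}
Earlier algorithms replace a piece of one curve by a nearby \emph{surrogate} taken from the other~\cite{CHZ25,LW26,HO26}. Each level of their recursion multiplies the error. We use only the weakest kind of surrogate, a monotone map of a piece into a \emph{host} string. Such a map can be found exactly by a greedy scan, similar to the one used for the Fr\'echet distance with shortcuts~\cite{BFKKS15}. If a piece maps into a host with error $t$, then its partner in an optimal traversal maps into that host with error $t+\dF(A,B)$. We always map original pieces, never surrogates, and so the errors add.

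To keep the number of hosts of each piece small, we alternate between the two sequences over shrinking sets of hosts. This idea comes from the distance oracles of Thorup and Zwick~\cite{TZ05}. See also~\cite{AP90}, and~\cite{BEGHS18} for metric estimation applied to edit distance. The new difficulty is that the partner of a piece has unknown endpoints. Lemma~\ref{lem:split} resolves it.

For the lower bound we construct one metric with $\dF=5$. The distance drops to $1$ when a short hidden route is opened. Opening a route forces many other distances to drop, by the triangle inequality. We lower almost all of these in advance, for all routes at once, and prove that this creates no traversal of cost $3$.

\paragraph{Organization.}
Section~\ref{sec:decision} presents the decision procedures, and Section~\ref{sec:opt} turns them into approximation algorithms. Section~\ref{sec:lower}, which can be read on its own, proves the lower bound.

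\section{The decision procedure}
\label{sec:decision}

Throughout this section we rescale so that $\delta=1$, and we assume that $n\ge4$.

\subsection{Embedding one string in another}

A \emph{string} is a run of consecutive positions of $A$ or of $B$. A path has two \emph{ranges}: the string of $A$ and the string of $B$ that it visits. A \emph{$t$-embedding} of a string $X$ in a point sequence $H$ is a nondecreasing map from the positions of $X$ to those of $H$ that moves each point by at most $t$. The map need not be injective or surjective.

\begin{lemma}\label{lem:embed}
(a) The longest prefix (or suffix) of $X$ that has a $t$-embedding in $H$ can be found, together with an embedding, with at most $|X|+|H|$ queries.

(b) If one range of a path of cost at most $1$ has a $t$-embedding in $H$, then the other range has a $(t+1)$-embedding in $H$.
\end{lemma}

\begin{proof}
(a) Keep one pointer in $X$ and one in $H$. If the two current points are within distance $t$, map one to the other and advance in $X$. Otherwise advance in $H$. By induction, each point is mapped no later than it is in any $t$-embedding of a prefix that contains it. Suffixes are symmetric.

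(b) Send each position of the other range to its first partner on the path, and then apply the given embedding.
\end{proof}

This already gives the factor $3$. The argument is the method of~\cite{HO26} with surrogates made of single points. We include it to show that the lower bound is tight.

Cut $A$ and $B$ into $O(\sqrt n)$ blocks of length at most $\lceil\sqrt n\rceil$, and query all pairs inside each block. For every block $X$ of $A$ and every block $Y$ of $B$, find the longest prefix of $X$ that $1$-embeds in $Y$, and the longest prefix of $Y$ that $1$-embeds in $X$. This takes $O(n^{3/2})$ queries. Call a cell $(i,j)\in X\times Y$ \emph{admissible} if $a_i$ has an image within distance $2$ of $b_j$, or $b_j$ has an image within distance $2$ of $a_i$. These distances are already known, and an admissible cell has $d(a_i,b_j)\le3$.

Suppose that $(i,j)$ lies on a traversal of cost at most $1$. The traversal enters $X\times Y$ in its first row or in its first column. In the first case the prefix of $X$ that ends at $a_i$ has a $1$-embedding in $Y$. So $a_i$ has an image, and the image is within distance $2$ of $b_j$. The second case is symmetric. It therefore suffices to search for a traversal of admissible cells, and we obtain the following.

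\begin{theorem}\label{th:three}
There is a deterministic $3$-decision procedure that makes $O(n^{3/2})$ queries.
\end{theorem}

\subsection{Splitting a path}

Lemma~\ref{lem:embed}(a) finds only prefixes and suffixes. We will therefore work with subpaths whose ranges are both of this kind. Let $X$ and $Y$ be strings, one from each sequence, in either order. A path \emph{spans} the ordered pair $(X,Y)$ if one of its ranges is a prefix of $X$ and the other is a suffix of $Y$.

\begin{lemma}\label{lem:split}
Let each of $X$ and $Y$ be the root of a binary tree of possibly empty strings, in which every internal node is the concatenation of its two children. Let $J$ be a path that spans $(X,Y)$, and let $z$ be a cell of $J$. Then some subpath of $J$ contains $z$ and spans a pair of nodes, one from each tree and in some order, at least one of which is a leaf.
\end{lemma}

\begin{proof}
We use induction on the sum of the heights. If $X$ or $Y$ is a leaf we are done. Otherwise write $X=X_1X_2$ and $Y=Y_1Y_2$. We find a subpath through $z$ that spans a pair of smaller total height.

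If $z$ lies in $X_2$, then the cells of $J$ in $X_2$ span $(X_2,Y)$. If $z$ lies in $Y_1$, then the cells of $J$ in $Y_1$ span $(X,Y_1)$. So assume that $z$ lies in both $X_1$ and $Y_2$. If $J$ avoids $X_2$, it spans $(X_1,Y)$. If it avoids $Y_1$, it spans $(X,Y_2)$.

In the remaining case $J$ enters $Y_2$ from $Y_1$ no later than $z$, and it leaves $X_1$ for $X_2$ after $z$. The cells of $J$ that lie in both $X_1$ and $Y_2$ form a subpath through $z$. It starts at the first position of $Y_2$ and ends at the last position of $X_1$, so it spans $(Y_2,X_1)$.
\end{proof}

\subsection{Handling a single host}

Fix an integer $k$ with $1\le k\le\log_2n$. Let $U$ be the smallest power of two with $U^k\ge n$, so that $U<2n^{1/k}$. Put
\[
\beta=\bigl\lceil U^{1/k}\bigl(1+\ln(4n^2)\bigr)\bigr\rceil
\qquad\text{and}\qquad t_s=1+sk .
\]
Extend a copy of $A$ to length $U^k$ by repeating its last point. For $0\le s\le k$, cut this copy into $U^s$ blocks of equal length, the \emph{hosts of level $s$}. A host of level $s<k$ is the concatenation of $U$ hosts of the next level, its \emph{children}. A host of level $k$ is a single point.

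Each host $H$ of level $s$ receives a list of \emph{entries}. An entry is a string together with a $t_s$-embedding of it in $H$. We maintain the following invariant.
\begin{quote}
$(\mathrm I_s)$ For every traversal $\Pi$ of cost at most $1$ and every cell $z$ of $\Pi$, some subpath of $\Pi$ contains $z$ and spans a pair of entries of one host of level $s$.
\end{quote}

Here is how the entries of a host $H$ of level $s<k$ are passed to its children. Place the children, in order, at the leaves of a complete binary tree. For an entry $X$ and a node of the tree, the \emph{segment} of $X$ at that node is the part of $X$ that is mapped to the children below the node. The segments of $X$ form a tree as in Lemma~\ref{lem:split}. We first make every nonempty leaf segment an entry of the child in which it is embedded.

A \emph{probe} is a nonempty segment of an entry of $H$, together with one of the two directions ``prefix'' and ``suffix''. Let $C_1$ be the set of all children of $H$. For $l=1,2,\ldots$ we perform the following round.
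\begin{enumerate}
\item For every probe and every $c\in C_l$, compute the \emph{extension} of the probe in $c$. This is the longest prefix or suffix of the segment, according to the direction, that has a $(t_s+l)$-embedding in $c$.
\item Each probe \emph{chooses} the $\min\{\beta,|C_l|\}$ children in $C_l$ in which its extension is longest, with ties broken by position. Each of these extensions, if nonempty, becomes an entry of the chosen child.
\item If $|C_l|\le\beta$, stop. Otherwise use the greedy hitting set algorithm to select a set $C_{l+1}\subseteq C_l$ that contains a chosen child of every probe.
\end{enumerate}

The chosen set depends only on the string and the direction, so at most $4n^2$ distinct sets have to be hit in Step~3. Each has size $\beta$. Hence every greedy pick hits at least a $\beta/|C_l|$ fraction of the remaining sets, and
\[
|C_{l+1}|\le \frac{|C_l|}{\beta}\bigl(1+\ln(4n^2)\bigr)\le\frac{|C_l|}{U^{1/k}} .
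\]
The process therefore stops by round $k$. All new entries have error at most $t_s+k=t_{s+1}$, as required.

\begin{lemma}\label{lem:invariant}
If $(\mathrm I_s)$ holds and all hosts of level $s$ are handled in this way, then $(\mathrm I_{s+1})$ holds.
\end{lemma}

\begin{proof}
Fix $\Pi$ and $z$. By $(\mathrm I_s)$ and Lemma~\ref{lem:split}, some subpath $J$ of $\Pi$ through $z$ spans a pair $(Z,Z')$ of segments of entries of one host $H$, and one of the two is a leaf segment. Consider the probes $(Z,\text{prefix})$ and $(Z',\text{suffix})$. Each of them has a corresponding range of $J$. Say that a child \emph{serves} such a probe if it has an entry of which this range is a prefix or a suffix, respectively. We need a child that serves both probes.

We claim that, unless such a child has already been obtained, at the start of round $l$ some $c\in C_l$ serves one of the probes with error at most $t_s+l-1$. For $l=1$, take the child of the leaf segment.

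Given such a child $c$, Lemma~\ref{lem:embed}(b) shows that the range of the other probe has a $(t_s+l)$-embedding in $c$. So the extension of that probe in $c$ contains its range. If the probe chooses $c$, then $c$ serves both probes. If it does not, then $|C_l|>\beta$, and its extension in every chosen child is at least as long as its extension in $c$. All the chosen children then serve it with error at most $t_s+l$, and one of them lies in $C_{l+1}$. This proves the claim for round $l+1$. In the last round every child in $C_l$ is chosen, so we obtain a child that serves both probes.
\end{proof}

Define the \emph{size} of an entry $X$ of $H$ to be $|X|+|H|$. The entry gives rise to fewer than $4U$ probes, and each position of $X$ lies in $\log_2(2U)$ segments. By Lemma~\ref{lem:embed}(a), its probes cost at most
\[
kU\Bigl(2|X|\log_2(2U)+4U\cdot\frac{|H|}{U}\Bigr)\le 4kU\log_2(2U)\,(|X|+|H|)
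\]
queries over all rounds. The entry produces at most $5Uk\beta$ new entries. Their hosts have length $|H|/U$, and their strings have total length at most $(2k\beta\log_2(2U)+1)|X|$. Hence the total size of the entries grows from one level to the next by a factor of at most
\[
g=5k\beta\log_2(2U)=O\bigl(U^{1/k}\log^2n\bigr).
\]

\subsection{The overall procedure}

We first try to $1$-embed $B$ in the host of level $0$, and reject if this fails. This is correct by Lemma~\ref{lem:embed}(b). Otherwise $A$ and $B$ become the two entries of this host. Every traversal spans $(A,B)$, so $(\mathrm I_0)$ holds. We then handle the levels $0,\ldots,k-1$ in turn.

Call a cell $(i,j)$ \emph{admissible} if $i$ and $j$ lie in entries of a common host of level $k$. That host is a single point, so $d(a_i,b_j)\le2t_k=2k^2+2$. By $(\mathrm I_k)$, every cell of a traversal of cost at most $1$ is admissible. We search for a traversal of admissible cells, which needs no queries, and we accept if and only if one exists.

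The total size at level $0$ is at most $4U^k\le 2^{k+2}n$. The number of queries is therefore $O(U\cdot g^k\cdot2^kn)$. Since $g^k=U(\log n)^{O(k)}$, we obtain the following.

\begin{theorem}\label{th:decision}
For every integer $1\le k\le\log_2n$ there is a deterministic $(2k^2+2)$-decision procedure that makes $n^{1+2/k}(\log n)^{O(k)}$ queries.
\end{theorem}

\section{Solving the optimization problem}
\label{sec:opt}

We cannot afford to list all candidate values of $\delta^*=\dF(A,B)$. Instead we first locate $\delta^*$ within a polynomial factor, using the distances between consecutive points. Such distances play a similar role in~\cite{CF21}. Suppose that we have an $\alpha$-decision procedure, and let $0<\eta\le1$.

Query the \emph{edge lengths}, that is, the fewer than $2n$ distances between consecutive points of $A$ and of $B$. Sort them together with $0$, and call the differences between consecutive distinct values \emph{gaps}. Run a binary search over the sorted gaps, testing a gap $\gamma$ by calling the procedure with $\delta=\gamma/(4\alpha)$. Treat $0$ as rejected and $\infty$ as accepted. The answers need not be monotone, but the search still ends with an accepted value $\gamma$ whose predecessor is rejected. Then $\delta^*\le\gamma/4$, and every gap smaller than $\gamma$ is smaller than $4\alpha\delta^*$.

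Let $\lambda$ be the sorted value just before the first gap of size at least $\gamma$, or the largest value if $\gamma=\infty$. Then $\lambda\le8\alpha n\delta^*$. Every edge is either \emph{short}, of length at most $\lambda$, or \emph{long}, of length greater than $\lambda+2\delta^*$. In one step of an optimal traversal, the distances moved in the two sequences differ by at most $2\delta^*$. So long edges of $A$ and of $B$ are always crossed simultaneously. Cutting at the long edges thus splits $A$ and $B$ into the same number of groups, and the optimal traversal matches these groups in order.

Each group has diameter at most $n\lambda$. Take any traversal that matches the groups in order, and compute its cost $D$ with $O(n)$ queries. Then
\[
\delta^*\le D\le\delta^*+2n\lambda\le(1+16\alpha n^2)\,\delta^* .
\]
If $D=0$ we are done. Otherwise run a binary search over the values $D(1+\eta)^{-i}$, $i\ge0$, down to the first one below $D/(1+16\alpha n^2)$. Treat $D$ as accepted and the last value as rejected. We find a rejected value $\delta$ such that $(1+\eta)\delta$ is accepted. This gives a traversal of cost at most $(1+\eta)\alpha\delta<(1+\eta)\alpha\delta^*$. The two searches make $O(\log(\alpha n/\eta))$ calls. Applying this to Theorems~\ref{th:three} and~\ref{th:decision} gives our upper bounds.

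\begin{theorem}\label{th:opt}
In any metric space, a traversal of cost at most $\alpha\dF(A,B)$ can be found deterministically
\begin{enumerate}
\item[(a)] with $O(n^{3/2}\log n)$ queries, for every fixed $\alpha>3$;
\item[(b)] with $n^{1+2/k}(\log n)^{O(k)}$ queries, for $\alpha=2k^2+3$ and every integer $1\le k\le\log_2n$.
\end{enumerate}
In particular, for every fixed $0<\eps\le1$, the factor $O(1/\eps^2)$ is achieved with $O(n^{1+\eps})$ queries. The factor $O(\log n/\log\log n)$ is achieved with $n\,2^{O(\sqrt{\log n\log\log n})}$ queries.
\end{theorem}

\section{A tight lower bound on the number of queries}
\label{sec:lower}

We construct two nearly periodic sequences with period $F=\Theta(\sqrt n)$. The cells at distance $1$ contain $F$ diagonals that can be reached from the start, and $F$ other diagonals from which the end can be reached. In each of $\Theta(F^2)$ blocks of the grid there is a closed \emph{door} between a diagonal of the first kind and one of the second. We open one door along a random route, and show that any fixed query notices this with probability $O(F^{-3})$.

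\subsection{Metrics with five values}

In this section rows and columns are numbered from $0$, and we identify them with the points that they stand for. Let $E\subseteq G$ be sets of cells. Let $S$ be a reflexive and symmetric relation that relates rows to rows and columns to columns. Give a cell distance $1$ if it is in $E$, distance $3$ if it is in $G\setminus E$, and distance $5$ otherwise. Give two distinct rows, or two distinct columns, distance $2$ if they are related by $S$ and distance $4$ otherwise. We regard $E$ as a bipartite graph.

\begin{lemma}\label{lem:metric}
These distances form a metric if the following two conditions hold.
\begin{enumerate}
\item[(M1)] Two points with a common neighbor in $E$ are related by $S$.
\item[(M2)] If $u$ and $v$ are adjacent in $E$, and $v$ is related to $v'$ by $S$, then the cell formed by $u$ and $v'$ is in $G$.
\end{enumerate}
\end{lemma}

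\begin{proof}
A triangle contains either no cell or two cells. The only possible violations of the triangle inequality are therefore $4>1+1$ and $5>1+2$. The two conditions exclude them.
\end{proof}

\subsection{The periodic pattern}

Let $L$ be a positive integer, and put
\[
K=16L,\qquad\theta=cK,\qquad F=100\,\theta,
\]
where $c$ is a sufficiently large constant divisible by $20$. We write $x\approx y$ if $|x-y|=O(K)$, with a constant that does not depend on $c$. All such errors are thus smaller than $\theta/100$.

The \emph{type} of a row or a column is its index modulo $F$. For a pair $(x,y)$, its \emph{offset} is $y-x$, and we put $\kappa=y-2x$. The \emph{type graph} is a bipartite graph on the row types and the column types, with the following edges.
\begin{itemize}
\item \emph{Tracks} are the pairs of offset $0$ or $\theta$.
\item \emph{Stubs} are the pairs $(x,y)$ that satisfy one of
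\[
\begin{array}{ll}
0\le x<2\theta/5, & \kappa\in\{0,1\};\\
x\in\{2\theta/5,\ 3\theta/5\}, & 0\le\kappa\le K+1;\\
3\theta/5<x\le\theta-K-1, & \kappa\in\{K,K+1\}.
\end{array}
\]
\item For $0\le p<L$ and $\theta/2\le r<\theta/2+L$, the \emph{route} $\rho(p,r)$ consists of the pairs with $2\theta/5<x<3\theta/5$ and
\[
\kappa-16p\in
\begin{cases}
\{0,1\}&\text{if }x<r,\\
\{0,1,\ldots,9\}&\text{if }x=r,\\
\{8,9\}&\text{if }x>r.
\end{cases}
\]
The pairs on all the routes are edges. Such an edge is a \emph{left wire} if $\kappa\bmod16\in\{0,1\}$, a \emph{right wire} if $\kappa\bmod16\in\{8,9\}$, and a \emph{gate} otherwise.
\end{itemize}
Tracks and stubs are called \emph{public}. Stubs, wires and gates are called \emph{door edges}. A horizontal step raises $\kappa$ by one and a diagonal step lowers it by one. So the stubs together with any one route contain a path from $(0,0)$, of offset $0$, to $(\theta-K-1,\,2\theta-K-1)$, of offset $\theta$. The following facts are immediate from the definitions.
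\begin{enumerate}
\item[(F1)] A door edge has $0\le x<\theta$, $0\le y<2\theta$, $y\approx2x$, and offset in $[0,\theta]$.
\item[(F2)] Wires and gates have $0.4\theta<x<0.6\theta$ and $0.8\theta<y<1.2\theta+K$. No stub has $0.4\theta<x<0.6\theta$, and no stub has $0.9\theta\le y\le1.1\theta$.
\item[(F3)] Left wires have $y<\theta+2K$, right wires have $y>\theta$, and gates satisfy both inequalities.
\end{enumerate}

Let $\Gamma$ be the set of pairs of types $(x,y)$ that satisfy at least one of the following.
\begin{enumerate}
\item[($\Gamma$1)] The offset is within $2K$ of $0$ or of $\theta$.
\item[($\Gamma$2)] Some stub $(x,y')$ has $|y-y'|\le9$.
\item[($\Gamma$3)] The type graph has a walk $x,y',x',y$ of three edges, at least one of them public, in which neither the first edge nor the last is a gate.
\end{enumerate}
Every pair in $\Gamma$ has offset in $[-\theta,2\theta]$ modulo $F$. The main property of the pattern is that it cannot be crossed.

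\begin{lemma}\label{lem:closed}
No path whose cells all have their types in $\Gamma$ leads from offset $0$ to offset $\theta$ modulo $F$.
\end{lemma}

\begin{proof}
Suppose that there is such a path. A step changes the offset by at most one. After shifting the columns by a multiple of $F$, we may therefore assume that the offset goes from $0$ to $\theta$ as an integer. Let $\sigma$ be a subpath that starts at offset $\theta/20$, ends at offset $19\theta/20$, and stays between these values.

Each cell of $\sigma$ satisfies ($\Gamma$2) or ($\Gamma$3). In the latter case its walk contains a door edge, since otherwise the offset would be a multiple of $\theta$. Up to a translation by a multiple of $(F,F)$, the cell and its walk thus lie in $[-3\theta,5\theta]^2$. As $F=100\theta$, one translation works for all of $\sigma$, and we may compute with integers.

\emph{Step 1: the cells of $\sigma$ lie near five lines.} Let $(x,y)$ be a cell of $\sigma$, with offset $o$. Under ($\Gamma$2) we have $y\approx2x$. Under ($\Gamma$3), write D for a door edge and T for a track, and apply (F1) to each form of the walk.
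\begin{itemize}
\item DDT and TDD give $o\approx0$ or $o\approx\theta$, which is impossible. DDD gives $y\approx2x$.
\item In DTT and TTD, the offset $o$ is that of the door edge plus $0$ or $\pm\theta$. Only the term $0$ is possible. Then $(x,y)$ is the door edge itself, and $y\approx2x$.
\item DTD gives $y\approx4x$ or $y\approx4x-2\theta$.
\item In TDT, $o$ is the sum of the offsets of the two tracks minus that of the door edge. The sum must be $\theta$. This gives $x\approx\theta-2o$ or $x\approx2\theta-2o$.
\end{itemize}
Call the cells of the last kind \emph{falling} and the others \emph{rising}. In terms of its offset, a rising cell has
\begin{equation}\label{eq:rising}
y\approx2o,\qquad y\approx4o/3,\qquad\text{or}\qquad y\approx(4o+2\theta)/3 .
\end{equation}

\emph{Step 2: $\sigma$ crosses the columns $\theta,\ldots,\theta+2K$.} Consecutive falling cells satisfy the same one of their two formulas, and $x$ never decreases along a path. So the offset grows by only $O(K)$ along a run of falling cells. Hence $\sigma$ has a rising cell before its offset first exceeds $\theta/10$. By~(\ref{eq:rising}), this cell has $y\le0.8\theta+O(K)$. In the same way $\sigma$ has a later rising cell with $o\ge9\theta/10$, and that cell has $y\ge1.2\theta-O(K)$.

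\emph{Step 3: in these columns $\sigma$ follows a copy of the wires.} Let $(x,y)$ be a cell of $\sigma$ with $\theta\le y\le\theta+2K$. By (F2) it does not satisfy ($\Gamma$2). Let $x,y',x',y$ be its walk. The last edge is a track or a wire.

Suppose that the last edge is a track, so that $x'\in\{y,y-\theta\}$. If $y'\ne y$, then $y'\approx0$ or $y'=y+\theta$. In both cases $o$ is within $O(K)$ of a multiple of $\theta$, which is impossible. So $y'=y$, and $(x,y)$ is itself an edge. It is not a track, a stub or a gate, so it is a wire.

Suppose that the last edge is a wire, so that $x'\approx\theta/2$. If the middle edge is a wire or a gate, then $y'\approx\theta$ and the first edge is public. By (F2) the first edge is then a track, and $o\approx0$ or $o\approx\theta$, which is impossible. So the middle edge is a track, and $y'\in\{x',x'+\theta\}$. These columns carry no wires or gates. If the first edge is a track, then $x-x'\in\{0,\pm\theta\}$, and the range of $o$ forces $x=x'$. Otherwise the first edge is the unique stub in column $y'$.

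In all cases there is a wire $(x',y)$ with
\[
x=x',\qquad x=\lfloor x'/2\rfloor,\qquad\text{or}\qquad x=\lfloor(x'+\theta-K)/2\rfloor .
\]
Fix such a wire for each cell of $\sigma$ in these columns. The three alternatives give $x\approx\theta/2$, $x\approx\theta/4$ and $x\approx3\theta/4$, so consecutive cells use the same alternative. In one step $x'$ therefore changes by an amount in $[-1,3]$, and $y-2x'$ changes by at most $6$ in absolute value. The values of $\kappa$ on a left wire and on a right wire differ by at least $7$. Hence the wires that we fixed are all left or all right. But by (F3) column $\theta$ has only left wires, and column $\theta+2K$ has only right wires. This is a contradiction.
\end{proof}

\subsection{The closed instance}

Let $R=F^2$ and $N=60R$. The rows and the columns are $0,\ldots,N$, and those in $[20R,40R]$ form the \emph{core}. The set $E$ contains the cells $(0,j)$ with $j\le R$ and the cells $(i,N)$ with $i\ge N-R$. It also contains every cell $(i,j)$ with $0\le j-i\le R$ that satisfies one of the following:
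\begin{itemize}
\item $j-i\equiv0\pmod F$ and $i\le40R$;
\item $j-i\equiv\theta\pmod F$ and $i\ge20R$;
\item its type is a stub and $i$ is in the core.
\end{itemize}
Two rows, or two columns, are related by $S$ if they are equal or if one of the following holds:
\begin{enumerate}
\item[(S1)] they have a common neighbor in $E$;
\item[(S2)] they are in the core, and their types are joined by a walk of one public edge and one wire;
\item[(S3)] they are columns in the core whose indices differ by at most $9$.
\end{enumerate}
Finally, $G$ contains all cells with $i<10R$ or $i>50R$. In row $10R$ it contains the cells of offset $0$ modulo $F$, and in row $50R$ those of offset $\theta$ modulo $F$. In the rows strictly between these two it contains the cells whose type is in $\Gamma$.

Condition (M1) holds by (S1). To check (M2), it suffices to consider a cell with $10R\le i\le50R$ that is forced by an edge of $E$ and a pair of $S$. An edge of $E$ changes an index by at most $R$. A pair of $S$ either changes it by at most $2R$ or stays in the core. So the special edges in row $0$ and column $N$ are not involved.

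For $i=10R$ only edges of offset $0$ modulo $F$ are involved, and for $i=50R$ only edges of offset $\theta$. In these two rows the forced cell is therefore in $G$. For the other rows, the edge of $E$ has a public type. If the pair is trivial or comes from (S1) or (S2), the cell satisfies ($\Gamma$3). If it comes from (S3), the cell satisfies ($\Gamma$1) or ($\Gamma$2). The trivial pairs also show that $E\subseteq G$.

We thus have a metric $d_0$. A traversal inside $G$ would have offset $0$ modulo $F$ in row $10R$ and offset $\theta$ in row $50R$, and its types in between would lie in $\Gamma$. By Lemma~\ref{lem:closed} there is no such traversal. So the Fr\'echet distance under $d_0$ is $5$.

\subsection{Opening a door}

Choose $\omega=(a,s,p,r)$ uniformly at random, where $30F\le a<31F$, $0\le s<F$, and $(p,r)$ is the index of a route. Put $b=a+s$. The \emph{hidden edges} are the cells of $\rho(p,r)$ translated by $(aF,bF)$. Let $E'$ be $E$ together with the hidden edges. Let $S'$ be $S$ together with all pairs that have a common neighbor in $E'$. Let $G'$ be $G$ together with all cells that (M2) requires for $E'$ and $S'$. By Lemma~\ref{lem:metric} these sets define a metric $d_\omega$.

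The Fr\'echet distance under $d_\omega$ is $1$. Indeed, go along row $0$ to column $sF$, and then diagonally to $(aF,bF)$. Follow the stubs and the hidden edges until the offset is $sF+\theta$. Then go diagonally to column $N$, and along that column to $(N,N)$. All these cells are in $E'$.

\begin{lemma}\label{lem:rare}
For every fixed pair of points $u,v$, the probability that $d_\omega(u,v)\ne d_0(u,v)$ is $O(F^{-3})$.
\end{lemma}

\begin{proof}
The hidden gates lie in the \emph{gate row} $aF+r$ and in six \emph{gate columns}. We show that every pair whose distance changes is of one of three kinds.
\begin{enumerate}
\item[(i)] It is a cell in the same row as a hidden edge and at most $9$ columns away from it.
\item[(ii)] It consists of the gate row and one other point. For the type $y$ of some gate column, the other point has type $y$, $y\pm\theta$, $2(y-\theta)$ or $2(y-\theta)+1$.
\item[(iii)] It consists of a gate column and one other point, of type $r$, $r\pm\theta$, $\lfloor r/2\rfloor$ or $\lfloor(r+\theta-K)/2\rfloor$.
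\end{enumerate}
This suffices. A fixed pair of kind (i) determines $a$ and $b$, and leaves $O(1)$ values for $p$. A pair of kind (ii) determines $a$ and $r$, and leaves $O(1)$ values for $y$, and hence for $p$. A pair of kind (iii) determines $b$ and $y$, and leaves $O(1)$ values for $r$, and hence for $(p,r)$. Since $L=\Theta(F)$, each of these events has probability $O(F^{-3})$.

The hidden edges themselves are of kind (i). Next consider a pair in $S'\setminus S$. Its two points have a common neighbor through at least one hidden edge. Two hidden edges never share a column, and if they share a row then their columns are related by (S3). A hidden wire and an edge of $E$ give a pair that is related by (S2), since both points are in the core. So the new pair arises from a hidden gate and an edge of $E$. By (F2) the latter edge is a track, and the pair is of kind (ii) or (iii).

Finally, consider a cell in $G'\setminus G$. It is forced by an edge of $E'$ and a pair of $S'$, at least one of which is new. So its row is in the core, and its type is not in $\Gamma$. If the pair is trivial or comes from (S3), then the edge is hidden and the cell is of kind (i).

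Otherwise the edge and the pair give a walk of three edges in the type graph, from the row of the cell to its column. The walk contains a public edge, and any gate in it comes from a hidden gate. Since ($\Gamma$3) fails, the first edge or the last edge is a gate. In the first case the row of the cell is the gate row. In the second case its column is a gate column.

Suppose that the middle edge is a wire or a gate. Then the remaining edge is public, and by (F2) it is a track. Two wires or gates with a common endpoint have their other endpoints at most $K$ apart. So the cell satisfies ($\Gamma$1), which is a contradiction. Hence the middle edge is a track.

If the first edge is the gate $(r,y)$, the walk continues to row $y$ or row $y-\theta$. By (F2) and (F3) these rows carry only public edges, and those edges lead to the types listed in (ii). If the last edge is the gate, the walk reaches row $r$ from column $r$ or column $r+\theta$. These columns also carry only public edges, and those edges lead to the types listed in (iii).
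\end{proof}

Consider a randomized algorithm that makes at most $q$ queries. Run it with the same random bits on $d_0$ and on $d_\omega$. The two runs are identical unless the run on $d_0$ queries a pair whose distance changes. That run does not depend on $\omega$, so by Lemma~\ref{lem:rare} this has probability $O(q/F^3)$. If the algorithm tells distance $1$ from distance $5$ with probability at least $2/3$ on every input, then the two runs differ with probability at least $1/3$. Hence $q=\Omega(F^3)$.

Given a large $n$, take the largest $L$ for which $N<n$, and pad both sequences by repeating their last points. Then $F=\Theta(\sqrt n)$, and we have proved the following.

\begin{theorem}\label{th:lower}
Every randomized algorithm that distinguishes $\dF(A,B)=1$ from $\dF(A,B)=5$ with probability at least $2/3$, for sequences of $n$ points in an arbitrary metric space, makes $\Omega(n^{3/2})$ queries. Consequently, for every fixed $3\le\alpha<5$, the query complexity of the $\alpha$-decision problem is $\Theta(n^{3/2})$. For every fixed $3<\alpha<5$, the query complexity of $\alpha$-approximation lies between $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$.
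\end{theorem}

\paragraph{Remark.}
For $\alpha<3$ the complexity is $\Theta(n^2)$, by a simple comb construction. Put all pairs of rows and all pairs of columns at distance $2$. Then any assignment of the distances $1$ and $3$ to the cells is a metric. Number the rows and columns from $1$ to $n$ again. Give distance $1$ to the first and last columns, to the cells with $i\equiv1\pmod4$ and $j\le n-2$, and to the cells with $i\equiv3\pmod4$ and $j\ge3$. Give distance $3$ to all other cells. There is no traversal of cost $1$, but changing any one of $\Omega(n^2)$ cells with $i\equiv2\pmod4$ creates one.

\section{Discussion and open problems}

The exponent of the query complexity is $2$ for factors below $3$, and it is $3/2$ for factors between $3$ and $5$. It is at most $1+O(1/\sqrt\alpha)$ for a large constant factor $\alpha$. We have not determined it for any $\alpha\ge5$.

The main question that remains is whether these bounds can be attained in running time. In our algorithms only the final search for a traversal of admissible cells stands in the way. Can the factor $3+\eta$ be achieved in $\widetilde O(n^{3/2})$ time? By Theorem~\ref{th:lower} this would be optimal in general metric spaces. Can a factor polynomial in $1/\eps$ be achieved in $O(n^{1+\eps})$ time? Theorem~\ref{th:opt} shows that lack of information about the metric is no obstacle to this. It would also be interesting to extend both theorems to the continuous Fr\'echet distance.

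\end{document}
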